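\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The optimal overlap of sparse maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portnoy's generalization of the Kolmogorov-Barzdin theorem gives $m$-sparse maps from $d$-dimensional complexes of degree $D$ into cubes in $\RR^n$. We show that for large complexes the best possible overlap in this theorem is $\min(m,n-m)^d\left(\binom nm+D\right)$, up to a factor depending only on $d$, once $D$ exceeds a constant depending on $d$. We also find exactly how many $m$-planes a simplex must be allowed to use.
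\end{abstract}

\section*{\centering Introduction}

When a simplicial complex is folded into a small cube of the lattice in $\RR^n$, how much must its simplices overlap? Say that a complex has degree at most $D$ if no vertex lies in more than $D$ simplices. Kolmogorov and Barzdin \cite{KB} showed that a graph of bounded degree with $V$ vertices can be wired through a ball of radius $V^{1/2}$ in $\RR^3$, with boundedly many edges meeting each unit ball. Gromov and Guth \cite{GG} extended this to $d$-dimensional complexes in $\RR^n$, with radius $V^{1/(n-d)}$ up to a polylogarithmic factor.

Portnoy \cite{P} removed this factor by proving a stronger statement about sparse maps. Call a map from a $d$-dimensional complex $Y$ to $\RR^n$ \emph{skeletal} if it sends each skeleton of $Y$ into the corresponding skeleton of the unit lattice. A $d$-simplex \emph{uses} an $m$-plane of the lattice if an open piece of the simplex is sent into that plane. The \emph{complexity} of the map is the largest number of $m$-planes used by one $d$-simplex, and its \emph{load} is the largest number of $d$-simplices that use one $m$-plane. A skeletal map is $m$-sparse with overlap $S$ if both numbers are at most $S$.

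The main theorem of \cite{P} says that if $Y$ has $V$ vertices and degree at most $D$, then $Y$ has an $m$-sparse map into $[0,V^{1/(n-m)}]^n$ with some overlap $S(n,D)$. For bounded overlap this side-length has the right order, so what is left to determine is $S$. The induction in \cite{P} squares the overlap at every step. The rough bound recorded there is $(nD2^n)^\beta$, where $\beta$ is a tower of twos of height $n^2$, and Portnoy remarks that the constants seem far from optimal. Related work on other targets, such as \cite{BH,H,NS}, also treats the target and the degree as fixed.

We find the correct order of $S$ in $n$, $m$ and $D$ simultaneously. Throughout the paper
$$1\le d\le m<n,\qquad k=n-m,\qquad \mu=\min(m,k),$$
and $C_d,c_d$ are positive constants that depend only on $d$ and may change from line to line.

\begin{theorem}\label{upper}
Let $Y$ be a $d$-dimensional simplicial complex with $V$ vertices and degree at most $D$. Assume that $m\le n/2$, or that $V$ exceeds a constant $V_0(n)$. Then there is an $m$-sparse map
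$$F:Y\to[0,V^{\frac1{n-m}}]^n\quad\text{with overlap}\quad C_d\,\mu^d\left(\binom nm+D\right).$$
With neither assumption, the same holds after adding $C_d\,\mu D\log\frac{en}{n-m}$ to the overlap.
\end{theorem}

\begin{theorem}\label{lower}
For each $d$ there is a $D_0$ with the following property. For all $n,m$ and all $D\ge D_0$, there are $d$-dimensional complexes of degree at most $D$, with arbitrarily many vertices $V$, for which every $m$-sparse map into $[0,V^{\frac1{n-m}}]^n$ has overlap at least
$$c_d\,\mu^d\left(\binom nm+D\right).$$
\end{theorem}

For example, when $m=d$ the optimal overlap has order $n^d+D$, and the upper bound holds for every $V$. For fixed $n$ the optimal overlap is linear in $D$. We do not know whether the extra logarithmic term in Theorem \ref{upper} is ever needed. It only matters when $m/n$ is close to $1$, and then only for finitely many complexes for each $n$. We have not optimized the dependence on $d$ in these two theorems, but for the complexity we have an exact answer.

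\begin{theorem}\label{exact}
Let
$$K=\binom{n-m+d}{d}\binom{n-d}{m-d}.$$
Every $d$-dimensional complex with $V$ vertices and degree at most $D$ has a skeletal map into $[0,V^{\frac1{n-m}}]^n$ with complexity at most $K$ and load at most $C(n)D$. With $K-1$ in place of $K$ this is false for every choice of the constant $C(n)$.
\end{theorem}

To explain the construction, suppose that $Y$ is a graph. We give each vertex and each edge a lattice point. From both ends of an edge we walk to the point of that edge, correcting one coordinate at a time. This is the routing scheme of Valiant and Brebner \cite{VB}, and in higher dimensions we cone off the boundary of each simplex in the same manner. Random points give every plane the right load on average. We then fix the points with a rounding lemma, which costs a logarithm of the complexity. When $m\le n/2$ we make up for this cost by letting the simplices at a vertex leave it in different directions. When $V$ is large we avoid it by placing the faces of high degree with a hypergraph coloring theorem.

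The lower bound is topological. We take a complex which contains many copies of a large $d$-dimensional grid, and in which the far apart points of a random grid are nearly independent. A lattice hyperplane is then seen mostly by one small region of the grid. Recording where that region lies gives a map from the grid to $\RR^d$ which covers a large cube. This forces a few simplices near the center of the grid to use many planes.

The first two sections below prove Theorem \ref{upper}, together with a version for cubes of any size. The third section proves Theorem \ref{lower}, and the last one proves Theorem \ref{exact}.

\section*{\centering Sparse maps with small overlap}

All complexes are finite, all maps are continuous, and logarithms are natural. We write $[n]=\{1,\dots,n\}$. An \emph{$r$-plane} is a subset of $\RR^n$ obtained by fixing $n-r$ coordinates at integer values, and a \emph{hyperplane} is an $(n-1)$-plane. The following is the definition from \cite{P}, where using a plane is called having a full intersection with it.

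\begin{definition}
A map $F:Y\to\RR^n$ is skeletal if, for each $r$, it sends every $r$-simplex into the union of the $r$-planes. A $d$-simplex $\sigma$ uses a plane $H$ if $F$ sends a nonempty open subset of $\sigma$ into $H$. The map is $m$-sparse with overlap $S$ if it is skeletal, each $d$-simplex uses at most $S$ $m$-planes, and each $m$-plane is used by at most $S$ $d$-simplices.
\end{definition}

We will often need the following fact about a skeletal map:
\begin{equation}\label{cover}
\text{the image of a $d$-simplex is covered by the $d$-planes that it uses.}
\end{equation}
Indeed, the simplex is covered by finitely many closed preimages of $d$-planes. Those with empty interior are nowhere dense, so the union of the others is closed and dense.

Now we describe our maps. Fix an integer $q\ge2$ and let $Z=\{0,\dots,q-1\}$. A \emph{label} for a simplex $\tau$ is a point $z(\tau)\in Z^n$, together with an index $s(\tau)\in[n]$ if $\dim\tau=d$. A $d$-simplex with index $s$ orders the coordinates as $s,\dots,n,1,\dots,s-1$. All other simplices order them as $1,\dots,n$. For $t\in[0,1]$ put
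$$\phi(x,z,t)=(1-t)^2x+t(1-t)+t^2z.$$
This is a convex combination of $x$, $\frac12$ and $z$, which moves from $x$ to $z$. If $z$ is an integer then it is a nonconstant polynomial in $t$, since its derivative at $t=1$ is $2z-1$.

Given labels for all simplices, we define $F:Y\to[0,q-1]^n$ one skeleton at a time. A vertex $v$ goes to $z(v)$. We write any other simplex $\tau$ as the cone on its boundary, with coordinates $(y,t)\in\partial\tau\times[0,n]$ and with the barycenter at $t=n$. If $j$ is the $r^{th}$ coordinate in the order of $\tau$, set
$$F_j(y,t)=\begin{cases}F_j(y)&t\le r-1,\\ \phi(F_j(y),z_j(\tau),t-r+1)&r-1\le t\le r,\\ z_j(\tau)&t\ge r.\end{cases}$$
Each coning creates at most one new non-integer coordinate, so $F$ is skeletal.

A \emph{flag} is a chain $\tau_0\subset\dots\subset\tau_d$ of simplices with $\dim\tau_i=i$. It corresponds to a $d$-simplex of the barycentric subdivision, and we say that the flag uses a plane if this small simplex does. A $d$-simplex uses a plane exactly when one of its $(d+1)!$ flags does.

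\begin{lemma}\label{shapes}
For each $k$-element set $J\subset[n]$ and each $s\in[n]$ there is a set $\mathcal S(J,s)$ of at most $(\mu+3)^d$ functions $\alpha:J\to\{0,\dots,d\}$ with the following property. If a flag uses the $m$-plane $H=\{x:x_j=h_j\text{ for }j\in J\}$, then for some $\alpha\in\mathcal S(J,s(\tau_d))$,
\begin{equation}\label{hit}
z_j(\tau_{\alpha(j)})=h_j\quad\text{for all }j\in J.
\end{equation}
Moreover, if the label of $\tau_d$ is uniformly random and the other labels are fixed, then the flag uses $H$ with probability at most $2m/n$.
\end{lemma}

\begin{proof}
The cone coordinates identify the interior of the small simplex with $(0,n)^d$. At a point $(t_1,\dots,t_d)$ with no integer entry, $F$ is computed in stages. Stage $0$ overwrites all coordinates with those of $z(\tau_0)$. Stage $i\ge1$ overwrites the first $\lfloor t_i\rfloor$ coordinates, in the order of $\tau_i$, with those of $z(\tau_i)$, and moves the next coordinate part of the way. We say that a stage \emph{touches} the coordinates that it overwrites or moves.

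Take a small open box of such points which is sent into $H$. For $j\in J$, let $\alpha(j)$ be the last stage that touches $j$. This stage overwrites $j$, since otherwise $F_j$ would be a nonconstant polynomial in $t_{\alpha(j)}$. This gives \eqref{hit}.

We count the possible functions $\alpha$. Suppose $j,j+1\in J$ and $j+1\ne s$. Then $j+1$ comes right after $j$ in every order, so a stage which overwrites one of them touches the other. Hence $\alpha(j)=\alpha(j+1)$. Now $J$ is a union of at most $\min(k,m+1)$ intervals. Cutting just before $s$ gives at most $\mu+2$ blocks, and $\alpha$ is constant on each block. Also, $\alpha^{-1}(i)$ is an initial segment of $\{j\in J:\alpha(j)\le i\}$ in the order of $\tau_i$. So, going from $i=d$ down to $i=1$, there are at most $\mu+3$ choices for each set $\alpha^{-1}(i)$.

For the last claim, let $r\ge0$ be the number of coordinates that precede, in the order of $\tau_d$, the first coordinate outside $J$. If the flag uses $H$, then stage $d$ moves a coordinate outside $J$, so $z_j(\tau_d)=h_j$ for these $r$ coordinates. Each value of $r$ has probability at most $m/n$, because it requires $s+r\notin J$ modulo $n$. The total probability is therefore at most $\sum_{r\ge0}(m/n)q^{-r}\le2m/n$.
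\end{proof}

In particular, whatever the labels are, a flag uses at most
$$P=(\mu+3)^d\binom nm$$
$m$-planes. This bounds the complexity of $F$, and it remains to choose labels that give a small load. We do this with a rounding lemma of a known kind; see Harris and Srinivasan \cite{HS} for results on column-sparse assignment problems. We include a proof, whose first step is the argument of \cite{BF,KL}.

\begin{lemma}\label{round}
Let $T\ge1$ be an integer and $\mathcal H$ a finite set. Let $\xi_v$ be finitely many independent random vectors in $[0,1]^{\mathcal H}$, each taking finitely many values and always satisfying $\sum_H\xi_v(H)\le T$. If $\sum_v\EE\xi_v(H)\le\lambda$ for all $H$, then for some outcome
$$\sum_v\xi_v(H)\le4\lambda+22\log(2T)\quad\text{for all }H.$$
\end{lemma}

\begin{proof}
We first reduce the number of values. Make $T$ copies of each $\xi_v$, and let $p(u,x)$ be the probability that the copy $u$ takes the value $x$. Call $(u,x)$ floating if $0<p(u,x)<1$, and suppose there are $f>0$ floating pairs. Call $H$ active if the sum of $x(H)$ over the floating pairs exceeds $2T$. Fewer than $f/2$ elements $H$ are active, and at most $f/2$ copies have a floating pair. So we can move the floating values of $p$ along a line while preserving every sum $\sum_xp(u,x)$, and preserving $\sum_{u,x}p(u,x)x(H)$ for every active $H$. Move until some pair stops floating, and repeat. After $H$ becomes inactive, its sum grows by at most $2T$. In the end each copy has a single value. Replace $\xi_v$ by a uniform choice among the values of its $T$ copies. We now have $\sum_v\EE\xi_v(H)\le\lambda+2$.

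For $i\ge0$, let $\xi^i_v(H)$ equal $\xi_v(H)$ if this lies in $(2^{-i-1},2^{-i}]$, and $0$ otherwise. Put $\lambda_{H,i}=\sum_v\EE\xi_v^i(H)$ and $y_i=4^{-i}(2T)^{-3}$. Whenever $\lambda_{H,i}>0$, consider the bad event
$$\sum_v\xi_v^i(H)>4\lambda_{H,i}+2^{-i}\log(1/y_i),$$
and give it the weight $y_i$. Since $e^x\le1+2x$ on $[0,1]$, Markov's inequality for $\exp(2^i\sum_v\xi^i_v(H))$ bounds its probability by $y_i\exp(-2^{i+1}\lambda_{H,i})$.

This event involves only those $v$ for which $\xi_v^i(H)$ can be nonzero, and there are at most $2^{i+1}T\lambda_{H,i}$ of them. For each $i$, a given $v$ is involved in at most $2^{i+1}T^2$ events. So the events involving $v$ have total weight at most $\sum_i2^{i+1}T^2y_i=1/(2T)$. Using $1-y\ge e^{-2y}$, we see that the product of $1-y$ over the weights $y$ of the events sharing a variable with ours is at least $\exp(-2^{i+1}\lambda_{H,i})$. This is the hypothesis of the asymmetric Lov\'asz local lemma, so some outcome avoids all the bad events. For that outcome,
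\[\sum_v\xi_v(H)\le4(\lambda+2)+\sum_{i\ge0}2^{-i}\big(i\log4+3\log(2T)\big)\le4\lambda+22\log(2T).\qedhere\]
\end{proof}

In the next lemma some labels may be chosen in advance. This will be needed in the next section.

\begin{lemma}\label{fix}
Let $X$ be a set of simplices of dimension less than $d$ whose labels are fixed. Suppose that every other simplex of dimension less than $d$ lies in at most $D'$ $d$-simplices, where $D'>0$. Suppose also that, when the remaining labels are independent and uniform, the expected number of flags using each $m$-plane is at most $\lambda$. Then the remaining labels can be chosen so that $F$ has load at most
$$C_d\left(\lambda+\left(1+\frac{mD'}n\right)\log P\right).$$
\end{lemma}

\begin{proof}
For $i=0,\dots,d$ in turn we fix the labels of the $i$-simplices outside $X$. Suppose that before step $i$ the conditional expected number of flags using each $m$-plane is at most $\lambda_i$. For an $i$-simplex $\tau\notin X$, let $\xi_\tau(H)$ be the expected number of flags through $\tau$ that use $H$, given the labels fixed so far and the label of $\tau$. These vectors are independent, as each is a function of its own label. Every flag has exactly one $i$-simplex. So after step $i$, the conditional expected number of flags using $H$ is $\sum_\tau\xi_\tau(H)$ plus a constant which is at most $\lambda_i$. The constant comes from the flags whose $i$-simplex is in $X$.

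Let $\omega=2(d+1)!\,mD'/n$ if $i<d$, and $\omega=(d+1)!$ if $i=d$. Then $\xi_\tau(H)\le\omega$. For $i<d$ this follows from the last claim of Lemma \ref{shapes}, because the labels of the $d$-simplices are still random. Each flag uses at most $P$ planes and $P\ge n$, so $\sum_H\xi_\tau(H)\le P^2\omega$. Applying Lemma \ref{round} to the vectors $\xi_\tau/\omega$, we can take $\lambda_{i+1}=5\lambda_i+22\omega\log(2P^2)$. The final load is at most $\lambda_{d+1}$.
\end{proof}

We can now bound the load for a cube of any size.

\begin{theorem}\label{anycube}
Let $Y$ be a $d$-dimensional complex with $N$ $d$-simplices, at most $D$ of which contain any one vertex. For every integer $q\ge2$ there is a skeletal map $Y\to[0,q-1]^n$ with complexity at most $C_d\,\mu^d\binom nm$ and load at most
$$C_d\left(\frac{\mu^dN}{q^{n-m}}+\left(1+\frac{mD}n\right)\log\binom nm\right).$$
\end{theorem}

\begin{proof}
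For random labels, each event \eqref{hit} has probability $q^{-k}$. So Lemma \ref{fix} applies with $X=\emptyset$, $D'=D$ and $\lambda=(d+1)!\,N(\mu+3)^dq^{-k}$. Finally, $\log P\le C_d\log\binom nm$.
\end{proof}

For fixed $n$ this load is $O(N/q^k+D)$, which is optimal for every complex and every $q$ if $D$ is attained at some vertex. Indeed, only $\binom nmq^k$ $m$-planes meet the cube, and by \eqref{cover} each $d$-simplex at a vertex $v$ uses one of the $\binom nm$ $m$-planes through $F(v)$.

\begin{proof}[Proof of Theorem \ref{upper}, except for the case $V\ge V_0(n)$]
Apply Theorem \ref{anycube} with $q=\lfloor V^{1/k}\rfloor+1$, so that $N\le DV\le Dq^k$. It remains to bound $\frac mn\log\binom nm$, which is at most $\frac mn\,\mu\log\frac{en}\mu$. If $m\le n/2$ this is at most $\mu$, since $x\log(e/x)\le1$. Otherwise it is at most $\mu\log\frac{en}{k}$.
\end{proof}

\section*{\centering Removing the logarithm for large complexes}

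The logarithm in Lemma \ref{fix} is only costly for simplices that lie in many $d$-simplices. These form a subcomplex whose degree is bounded in terms of $n$, and we label it by a different method. We use the theorem of Pippenger and Spencer \cite{PS}, in the following form due to Kahn \cite{K}; see also \cite[Section 2.1]{KK}.

\begin{quote}
For all $\Delta$ and $\eps>0$ there is a $\delta>0$ such that the following holds. Suppose a hypergraph, possibly with repeated edges, has edges of size at most $\Delta$. Suppose each vertex lies in at most $g$ edges, and each pair of vertices lies in at most $\delta g$ edges. Then the edges can be colored with at most $(1+\eps)g$ colors so that intersecting edges get different colors.
\end{quote}

The point of the next lemma is that the constant $7$ does not depend on $n$ or $\Delta$.

\begin{lemma}\label{nibble}
Let $q$ be sufficiently large in terms of $n$ and $\Delta$, and let $X$ be a set with $|X|\le\Delta q^k$. Consider at most $\Delta$ pairwise disjoint families $\mathcal B_i$, where $\mathcal B_i$ consists of functions $J_i\to X$, with $J_i\subset[n]$ and $1\le|J_i|\le k$. Suppose each $x\in X$ is a value of at most $\Delta$ of the functions. Give the functions nonnegative weights so that, within each family, the total weight is at most $q^k$ and the functions taking any given value have total weight at most $1$.

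Then there is a map $z:X\to Z^n$ such that, for every $i$ and every $h\in Z^{J_i}$, the functions $\beta\in\mathcal B_i$ with $z_j(\beta(j))=h_j$ for all $j\in J_i$ have total weight at most $7q^{k-|J_i|}$.
\end{lemma}

\begin{proof}
We may assume that every $J_i$ has $k$ elements. Otherwise enlarge $J_i$, and extend each function using new elements of $X$ that are not used anywhere else. The hypotheses still hold with a larger $\Delta$, and we recover the conclusion by summing over the $q^{k-|J_i|}$ extensions of $h$. In this proof $q\to\infty$, and implied constants depend on $n$ and $\Delta$.

Let $r=\lceil\log^2q\rceil$ and $q'=\lfloor q/r\rfloor$. We take $z_j(x)=rz'_j(x)+z''_j(x)$, with digits $0\le z_j'(x)<q'$ and $0\le z''_j(x)<r$. Choose the digits $z'_j(x)$ independently and uniformly. A \emph{class} is the set of functions $\beta$ in one family $\mathcal B_i$ for which $(z'_j(\beta(j)))_{j\in J_i}$ equals a prescribed vector. We claim that with high probability:
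\begin{enumerate}
\item Every class has weight at most $2r^k$.
\item For any two classes, equal or not, there are $O(\log q)$ pairs of distinct functions, one from each class, which have a value in common.
\end{enumerate}
The expected weight of a class is at most $(q/q')^k=(1+o(1))r^k$. There are $O(q^k)$ pairs of distinct functions with a common value. Each pair involves at least $k+1$ different digits, so the expected count in (2) is $O(q^k/q'^{\,k+1})=o(1)$. Both quantities are sums of terms in $[0,1]$, where each term depends on $O(1)$ digits and each digit affects $O(1)$ terms. Such a sum splits into $O(1)$ sums of independent terms. By the Chernoff bound it is at most $\frac32$ times its mean plus $O(\log q)$, except with probability $O(q^{-3n})$. There are $O(q^k)$ classes, so a union bound proves the claim. Fix such a choice of $z'$.

Next we choose $z''_1,\dots,z''_n$ in turn. Let $g=\lfloor r/(1+1/n)\rfloor$. At step $j$, consider the families with $j\in J_i$. Split their classes into \emph{parts} according to the digits $z''_l(\beta(l))$ with $l\in J_i$ and $l<j$. For a part $U$, let $w_U(x)\le1$ be the weight of the functions $\beta\in U$ with $\beta(j)=x$. Following an idea from \cite{ST}, list the elements $x$ with $w_U(x)>0$ by decreasing weight, and cut the list into \emph{groups} of $g$ consecutive elements, the last of which may be shorter.

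Form a hypergraph whose vertices are the groups of all the parts. For each $x$ that lies in some group, it has an edge consisting of the groups which contain $x$. Edges have size at most $\Delta$, and each vertex lies in at most $g$ edges. Two groups from the same part are disjoint. By (2), two groups from different parts share $O(\log q)=o(g)$ elements. So the coloring theorem, with $\eps=1/n$, gives a function $z''_j:X\to\{0,\dots,r-1\}$ which is injective on every group.

Within a part, the largest weight in a group is at most the average weight in the previous group. Hence $z''_j$ splits a part of weight $w$ into pieces of weight at most $1+w/g$. Each class is split $k$ times, so its final pieces have weight at most
\[1+g^{-1}+\dots+g^{1-k}+2(r/g)^k\le1+2e+o(1)<7.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} when $V\ge V_0(n)$]
Again let $q=\lfloor V^{1/k}\rfloor+1$. Let $X$ be the set of simplices of dimension less than $d$ that lie in at least $D/P$ $d$-simplices. It is closed under taking faces. By double counting, each vertex lies in at most $2^dP$ members of $X$, so $|X|\le2^dPq^k$.

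Take a set $J'\subset[n]$ with $1\le|J'|\le k$ and a function $\alpha:J'\to\{0,\dots,d\}$. Every flag gives a function $j\mapsto\tau_{\alpha(j)}$ on $J'$. Let $\mathcal B_\alpha$ be the family of those functions whose values all lie in $X$. The weight of a function is the number of flags that give it, divided by $(d+1)!\,D$. The two conditions on weights in Lemma \ref{nibble} hold, because $N\le Dq^k$ and each simplex lies in at most $(d+1)!\,D$ flags. The families are disjoint, since a function determines $\alpha$ through the dimensions of its values. All values of one function share a vertex, so the number of functions taking a given value is bounded in terms of $n$. Thus Lemma \ref{nibble} applies with $\Delta$ depending only on $n$. We use it to label $X$.

Let the other labels be random, and consider an $m$-plane $H=\{x_j=h_j,\ j\in J\}$ that meets the cube. Fix $\alpha:J\to\{0,\dots,d\}$, and sort the flags according to the set $J'=\{j\in J:\tau_{\alpha(j)}\in X\}$. This is a sublevel set of $\alpha$, so there are at most $d+2$ possibilities for it. Among the flags with a given $J'$, at most $7(d+1)!\,Dq^{k-|J'|}$ satisfy the equations \eqref{hit} for $j\in J'$. For $J'=\emptyset$ this holds because $N\le Dq^k$. Each of these flags satisfies the remaining equations with probability $q^{|J'|-k}$. So the expected number of flags satisfying \eqref{hit} is at most $7(d+2)!\,D$.

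Summing over $\alpha\in\mathcal S(J,s)$ and averaging over $s$, we see that the expected number of flags using $H$ is at most $C_d\,\mu^dD$. Now Lemma \ref{fix}, with $D'=D/P$, gives load at most
$$C_d\big(\mu^dD+(1+D/P)\log P\big)\le C_d(\mu^dD+P).$$
The complexity is at most $(d+1)!\,P$, which finishes the proof.
\end{proof}

\section*{\centering Complexes which force a large overlap}

We begin the proof of Theorem \ref{lower} with its topological step. For a plane $Q$, let $L(Q)$ be the set of hyperplanes containing it. If $Q$ is a $d$-plane, then $|L(Q)|=n-d$, and the $m$-planes containing $Q$ correspond to the $k$-element subsets of $L(Q)$. For vectors in $\RR^d$, $|\cdot|$ denotes the maximum norm. Adding up several labelings, as we do below, is a device also used for Sperner's lemma in \cite{FHM}.

\begin{lemma}\label{balanced}
Let $k\ge64d$. Give each hyperplane $a$ a vector $c(a)\in\{-1,1\}^d$, and for each plane $Q$ put $c(Q)=\sum_{a\in L(Q)}c(a)$. Let $G:[-\ell,\ell]^d\to\RR^n$ be a map whose image is covered by a set $\mathcal Q$ of $d$-planes. Suppose that whenever $t_i=\eps\ell$ with $\eps=\pm1$, the point $G(t)$ lies in some $Q\in\mathcal Q$ with $c_i(Q)=\eps(n-d)$. Then at least $c_d\,k^d\binom{n-d}k$ $m$-planes $H$ contain a member of $\mathcal Q$ and satisfy $|c(H)|\le k/2$.
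\end{lemma}

\begin{proof}
For each $j$, choose a continuous $\psi_j:\RR\to[-1,1]^d$ whose value at each integer $h$ is the vector of the hyperplane $\{x_j=h\}$. Let $\Psi(x)=\sum_j\psi_j(x_j)$. On a $d$-plane $Q$ we have $|\Psi-c(Q)|\le d$. So $\eps\Psi_i(G(t))\ge n-2d$ when $t_i=\eps\ell$. By the Poincar\'e-Miranda theorem, the image of $\Psi\circ G$ contains $[0,n/8]^d$.

Choose $M\ge4d$, depending only on $d$, so that the sum of $e^{-M|u|/4}$ over nonzero $u\in\ZZ^d$ is at most $\frac14$. For each integer point $u\in[0,k/(8M)]^d$ we can pick $Q_u\in\mathcal Q$ with
$$\left|c(Q_u)-\frac{Mn}k\,u\right|\le d.$$
There are at least $(k/(8M))^d$ such points $u$.

Let $H$ be a uniformly random $m$-plane containing $Q_u$. Each coordinate of $c(H)$ is a sum of $k$ signs sampled without replacement. Its variance is at most $k$, and its mean has absolute value at most $k(n/8+d)/(n-d)\le k/4$. By Chebyshev's inequality, $|c(H)|>k/2$ has probability at most $16d/k\le\frac14$. Next, for $u'\ne u$,
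$$|L(Q_u)\setminus L(Q_{u'})|\ge\frac12|c(Q_u)-c(Q_{u'})|\ge\frac{Mn}{4k}|u-u'|.$$
A random $k$-element subset of $L(Q_u)$ misses $r$ given elements with probability at most $e^{-kr/n}$. So $H$ contains $Q_{u'}$ with probability at most $e^{-M|u-u'|/4}$. It follows that at least half of the $\binom{n-d}k$ $m$-planes through $Q_u$ satisfy $|c(H)|\le k/2$ and contain no other $Q_{u'}$. Summing over $u$ proves the lemma.
\end{proof}

Our examples are built from Ramanujan cubical complexes, which go back to Jordan and Livn\'e \cite{JL}. We need the following facts. Let $p_1,\dots,p_d$ be the first $d$ primes congruent to $1$ modulo $4$. There are arbitrarily large finite groups $\Gamma$ with subsets $A_i=A_i^{-1}$ of size $p_i+1$ such that:
\begin{enumerate}
\item[(a)] $A_iA_j=A_jA_i$ for all $i,j$, and $|A_1\cdots A_d|=|A_1|\cdots|A_d|$.
\item[(b)] On functions $\varphi:\Gamma\to\RR$ of mean zero, the operator that averages $\varphi(ga)$ over $a\in A_i$ has $L^2$ norm at most $2\sqrt{p_i}/(p_i+1)\le\frac34$.
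\end{enumerate}
One takes $\Gamma=PSL_2(\mathbb F_r)$ for a large prime $r\equiv1$ modulo $4p_1\cdots p_d$, with the generating sets of Lubotzky, Phillips and Sarnak. Then (b) is the theorem of \cite{LPS}, and a proof of (a) is given in \cite{HL}.

A \emph{flat} on a box $B\subset\ZZ^d$ is a function $f:B\to\Gamma$ such that $f(s)^{-1}f(t)\in A_i$ whenever $s$ and $t$ are neighbors in direction $i$.

\begin{lemma}\label{mix}
Let $f$ be a uniformly random flat on a box $B$. If $\varphi:\Gamma\to\RR$ is supported on at most $\delta|\Gamma|$ elements, then for all $s,t\in B$,
$$\EE\,\varphi(f(s))\varphi(f(t))\le\left(\delta+(3/4)^{|s-t|}\right)\frac1{|\Gamma|}\sum_g\varphi(g)^2.$$
\end{lemma}

\begin{proof}
By (a), the set $A_I=\prod_{i\in I}A_i$ does not depend on the order of the factors, and its elements factor uniquely in any prescribed order. In particular, the values of a flat at three corners of a unit square determine the fourth. So a flat is determined by its values on the axis-parallel lines through any one point. It is also determined by its values on a shortest path between opposite corners of the box. If the box has side-lengths $b_i$, there are $\nu=|\Gamma|\prod_i|A_i|^{b_i}$ ways to assign admissible values on either of these sets. We claim that all of them extend to flats, or equivalently that there are $\nu$ flats.

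On $\{0,1\}^d$, take $g\in\Gamma$ and $a\in A_{[d]}$. For each $I\subset[d]$, factor $a=a_Ia'_I$ with $a_I\in A_I$ and $a_I'\in A_{[d]\setminus I}$, and put $ga_I$ at the corner $1_I$. By uniqueness of factorization this is a flat. This proves the claim for unit cubes, and the same argument works for those of lower dimension. For a general box with lowest corner $0$, prescribe values on the axes and fill in the other points $x$ in order of increasing $\sum x_i$. Let $I=\{i:x_i>0\}$. All points of the cube $x-\{0,1\}^I$ other than $x$ already have values. Take the flat on this cube with the given values at the lowest corner and its neighbors. By uniqueness on the proper faces through that corner, it agrees with all the existing values, and we use it to define $f(x)$. This proves the claim.

Using the lines through $s$, we see that $f$ restricts to a uniformly random flat on the box with opposite corners $s$ and $t$. So along a shortest path from $s$ to $t$, the starting value of $f$ and its increments are independent and uniform. Now apply (b) to $\varphi$ minus its mean. By Cauchy-Schwarz, the square of the mean of $\varphi$ is at most $\delta$ times the mean of $\varphi^2$.
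\end{proof}

Let $Y_\Gamma$ be the complex with vertex set $\Gamma\times\{0,1\}^d$ which is generated by the $d$-simplices
$$\{(f(x_0),x_0),\dots,(f(x_d),x_d)\},$$
where $f$ is a flat on $\{0,1\}^d$ and $x_0<\dots<x_d$ is a maximal chain in $\{0,1\}^d$. Its degree is at most a constant $D_0$ depending only on $d$, and it has between $|\Gamma|$ and $C_d|\Gamma|$ $d$-simplices.

\begin{lemma}\label{average}
Given $n$ and $S$, there is a $\delta>0$ with the following property. Let $F:Y_\Gamma\to\RR^n$ be skeletal with complexity at most $S$. Suppose that for each hyperplane $a$, at most $\delta|\Gamma|/(d+1)$ $d$-simplices use an $m$-plane inside $a$. Then on average a $d$-simplex uses at least $c_d\,\mu^d\binom nm$ $m$-planes.
\end{lemma}

\begin{proof}
Since $mk/n\ge\mu/2$, we have
$$k^d\binom{n-d}k=k^d\binom nm\prod_{i=0}^{d-1}\frac{m-i}{n-i}\ge c_d\,\mu^d\binom nm.$$
So it is enough to bound the average below by $c_d\,k^d\binom{n-d}k$. By \eqref{cover} every $d$-simplex uses at least $\binom{n-d}k$ $m$-planes, so we may assume $k\ge64d$.

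For $g\in\Gamma$, let $\mathcal H(g)$ be the set of $m$-planes used by $d$-simplices that have a vertex in $\{g\}\times\{0,1\}^d$. Let $\theta$ be the mean of $|\mathcal H(g)|$. It is at most $C_d$ times the average in the statement, so it suffices to bound $\theta$ from below. Note also that $\theta\le C_dS$. Let $w_a(g)$ be the number of members of $\mathcal H(g)$ inside the hyperplane $a$. Then $\sum_aw_a(g)=k|\mathcal H(g)|$, and each $w_a$ is supported on at most $\delta|\Gamma|$ elements.

Take a random flat $f$ on $B=\ZZ^d\cap[-\ell,\ell]^d$ and put
$$W(s,t)=\sum_a\min\big(w_a(f(s)),w_a(f(t))\big).$$
Bounding the minimum by the geometric mean and applying Lemma \ref{mix} to $\sqrt{w_a}$, we get $\EE W(s,t)\le(\delta+(3/4)^{|s-t|})k\theta$. Let $W_1$ be the sum of $W(s,t)$ over the pairs with $|s-t|\ge\ell$, and let $W_2$ be the sum over the pairs with $|s-t|\ge|t|$. Then
\begin{align*}
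\EE W_1&\le(2\ell+1)^{2d}\big(\delta+(3/4)^\ell\big)k\theta,\\
\EE W_2&\le\Big((2\ell+1)^{2d}\delta+\sum_{u\in\ZZ^d}(2|u|+1)^d(3/4)^{|u|}\Big)k\theta.
\end{align*}
Choose the integer $\ell$ large and then $\delta$ small, in terms of $n$ and $S$, so that $\EE W_1\le\frac13$ and $\EE W_2\le C_dk\theta$. As $W_1$ is an integer, Markov's inequality gives a flat $f$ with $W_1=0$ and $W_2\le3C_dk\theta$. We fix this flat.

Triangulate $[0,1]^d$ by its maximal chains, and extend the triangulation to $[-\ell,\ell]^d$ by reflections. Because the sets $A_i$ are symmetric, $t\mapsto(f(t),t\bmod2)$ defines a simplicial map $\gamma$ to $Y_\Gamma$ which sends $d$-simplices onto $d$-simplices. Let $G=F\circ\gamma$, and let $\mathcal Q$ be the set of $d$-planes used by the $d$-simplices in the image of $\gamma$. For each hyperplane $a$, choose a point $s(a)\in B$ that maximizes $w_a(f(s))$. Set $c_i(a)=1$ if $s_i(a)\ge0$, and $c_i(a)=-1$ otherwise.

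We check the hypotheses of Lemma \ref{balanced}. By \eqref{cover}, $\mathcal Q$ covers the image of $G$. A point of the face $\{t_i=\eps\ell\}$ lies in a $d$-simplex which has a vertex $t$ on that face, and its image lies in a $d$-plane $Q$ used by that simplex. For $a\in L(Q)$ we have $w_a(f(t))\ge1$, and so $W(s(a),t)\ge1$. Since $W_1=0$, this gives $|s(a)-t|<\ell$, and therefore $c_i(a)=\eps$.

Now let $H$ be one of the $m$-planes provided by Lemma \ref{balanced}. It belongs to $\mathcal H(f(t))$ for some $t\in B$. Pick $i$ with $|t_i|=|t|$. Since $|c(H)|\le k/2$, each sign occurs at least $k/4$ times among the $c_i(a)$ with $a\in L(H)$. So at least $k/4$ of these hyperplanes satisfy $|s(a)-t|\ge|t|$. Counting such pairs $(H,a)$ gives
$$\frac k4\,c_d\,k^d\binom{n-d}k\le\sum_{t\in B}\ \sum_{a:\,|s(a)-t|\ge|t|}w_a(f(t))\le W_2\le3C_dk\theta,$$
where the middle inequality uses the choice of $s(a)$. This is the required bound on $\theta$.
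\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $b=\lfloor(D/D_0)^{1/d}\rfloor$. Form $Y$ by replacing each vertex of $Y_\Gamma$ with $b$ copies, and each simplex with all the simplices obtained by choosing one copy of each of its vertices. Then $Y$ has degree at most $b^dD_0\le D$. It has $V=2^db|\Gamma|$ vertices and $N\ge b^{d+1}|\Gamma|\ge c_dDV$ $d$-simplices.

Suppose $F:Y\to[0,V^{1/k}]^n$ is $m$-sparse with overlap $S$. We may assume $S\le\mu^d(\binom nm+D)$, a bound which does not depend on $\Gamma$. Let $q=\lfloor V^{1/k}\rfloor+1$. At most $S\binom nmq^{k-1}$ $d$-simplices use an $m$-plane inside a given hyperplane, and this is $o(|\Gamma|)$. Each choice of one copy of every vertex gives a subcomplex of $Y$ isomorphic to $Y_\Gamma$, and when $\Gamma$ is large Lemma \ref{average} applies to all of them. Every $d$-simplex of $Y$ lies in the same number of these subcomplexes. So on average a $d$-simplex of $Y$ uses at least $c_d\,\mu^d\binom nm$ $m$-planes. In particular $S\ge c_d\,\mu^d\binom nm$.

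On the other hand, for large $\Gamma$ the number of $m$-planes meeting the cube is $\binom nmq^k\le2V\binom nm$. One of them is therefore used by at least $c_d\,\mu^dN/(2V)$ $d$-simplices, so $S\ge c_d\,\mu^dD$. Averaging the two bounds proves the theorem.
\end{proof}

\section*{\centering The exact number of planes per simplex}

In this section we prove Theorem \ref{exact}. Recall that $K=\binom{k+d}d\binom{n-d}k$. The map which attains $K$ has no cone points. It is modeled on the Alexander-Whitney approximation to the diagonal.

\begin{proof}[Proof of the upper bound in Theorem \ref{exact}]
Let $q=\lfloor V^{1/k}\rfloor+1$. Order the vertices of $Y$ and give each a point $z(v)\in Z^n$. Suppose $y$ has barycentric coordinates $y_0,\dots,y_r$ in a simplex $v_0<\dots<v_r$. Cut $[0,n]$ into consecutive intervals $E_0,\dots,E_r$ of lengths $ny_0,\dots,ny_r$, and set
$$F_j(y)=\sum_i\operatorname{length}\big(E_i\cap[j-1,j]\big)\,z_j(v_i).$$
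This is compatible with faces. It is skeletal because there are only $r$ cut points.

In a $d$-simplex, consider an open region $U$ on which the cut points lie in prescribed intervals $(j_1-1,j_1),\dots,(j_d-1,j_d)$, which need not be distinct. Build a $d$-element set $I\subset[n]$ by placing $j_1,\dots,j_d$ in turn, each at a nearest unoccupied position. All positions between $j_i$ and the place where it lands belong to $I$. So for $j\notin I$ we have, on $U$,
$$F_j=z_j(v_{\alpha(j)}),\qquad\text{where }\alpha(j)=|\{i\in I:i<j\}|.$$
Perturb the coordinates in $I$ inside $U$ so that none of them is constant on an open set. We do this without changing them on $\partial U$ and without leaving $[0,q-1]$. The map is still skeletal.

Every $m$-plane that the simplex now uses has the form $\{x_j=z_j(v_{\alpha(j)}),\ j\in J\}$, where $\alpha$ comes from a set $I$ disjoint from $J$. The pair $(J,\alpha|_J)$ is determined by the nondecreasing list of the $k$ values of $\alpha$, together with the $k$-element set $\{j-\alpha(j):j\in J\}\subset[n-d]$. So there are at most $K$ such pairs, and the complexity is at most $K$.

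To bound the load, count the triples consisting of a $d$-simplex and a pair $(J,\alpha|_J)$ that give a particular plane. For uniformly random $z$ the expected count is at most $KN/q^k\le KD$. We fix $z_1,\dots,z_n$ in turn. At step $j$ only the planes with $j\in J$ are affected, and their conditional expected counts form a sum over the vertices $v$ of nonnegative vectors depending only on $z_j(v)$. The entries of each vector add up to at most $KD$. Dividing by $KD$ and applying Lemma \ref{round} with $T=1$ at each of the $n$ steps, we get load at most $C(n)D$.
\end{proof}

The lower bound uses two classical results. The first is Rado's canonical Ramsey theorem for products \cite{R}. It says that any function $\varphi$ on a product of $d+1$ sufficiently large finite sets is \emph{canonical} on a subproduct with factors of any prescribed size. This means that for some $T\subset\{0,\dots,d\}$, we have $\varphi(x)=\varphi(x')$ exactly when $x_i=x'_i$ for all $i\in T$.

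The second concerns shifting \cite{F}. Take a family of sets of equal size and two elements $x,y$. In each member that contains $y$ but not $x$, replace $y$ by $x$, unless the result is already a member. This operation does not increase the number of $k$-element sets that are contained in some member.

\begin{proof}[Proof of the lower bound in Theorem \ref{exact}]
Let $Y$ be the join of $d+1$ sets of $b$ vertices, indexed by $0,\dots,d$. Its $d$-simplices form a product of $d+1$ sets, and we have $V=(d+1)b$, $N=b^{d+1}$ and $D=(b+1)^d$. Suppose $F:Y\to[0,V^{1/k}]^n$ is skeletal with complexity at most $K$ and load at most $CD$. We show that if $b$ is large in terms of $n$ and $C$, then some simplex uses at least $K$ $m$-planes.

For each $d$-simplex $\sigma$, list the distinct hyperplanes $a_1(\sigma),a_2(\sigma),\dots$ that contain a $d$-plane used by $\sigma$. Each of them contains an $m$-plane used by $\sigma$. So a list has length at most $kK$, and a given hyperplane is on $O(DV^{1-1/k})=o(N)$ lists. Hence, in a random subproduct of any fixed size, with high probability no two disjoint simplices have a hyperplane in common. Pass to such a subproduct.

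The \emph{type} of $\sigma$ records the length of its list, the direction of each $a_l(\sigma)$, and the index sets $\{l:a_l(\sigma)\supset Q\}$ of the $d$-planes $Q$ used by $\sigma$. The number of types is bounded in terms of $n$. Applying Rado's theorem repeatedly, we pass to a subproduct with factors of size greater than $2^{kK}$ on which the type is constant and each function $a_l$ is canonical, say with set $T_l$. No $T_l$ is empty, since disjoint simplices have no hyperplane in common. Fix a simplex $\sigma$ in this subproduct, and give each hyperplane $a_l(\sigma)$ a color from $T_l$.

Suppose $y$ lies in the face $\tau$ of $\sigma$ spanned by the vertices with indices in $T$. We claim that $F(y)$ lies in a $d$-plane $Q(y)$ used by $\sigma$, all of whose hyperplanes have colors in $T$. For $\tau=\sigma$ this is \eqref{cover}. Otherwise, take more than $2^{kK}$ simplices of the subproduct, any two of which meet exactly in $\tau$. Each uses a $d$-plane through $F(y)$, and for two of them, $\sigma'$ and $\sigma''$, these planes have the same index set. For $l$ in this set, $a_l(\sigma')$ and $a_l(\sigma'')$ are parallel and share a point, so they are equal. Thus $T_l\subset T$, and so $a_l(\sigma)=a_l(\sigma')$. Since $\sigma$ has the same type as $\sigma'$, it uses the same $d$-plane. This proves the claim.

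Now let $\nu_0,\dots,\nu_d$ be nonnegative integers with sum $n-d$. We show that $\sigma$ uses a $d$-plane $Q_\nu$ which lies in exactly $\nu_i$ hyperplanes of each color $i$. The argument is close to the multilabeled Sperner lemmas of \cite{FHM}. Suppose there is no such plane. Take a fine triangulation of $\sigma$, and mark each vertex $y$ with a color $i$ that occurs more than $\nu_i$ times in $L(Q(y))$. By the claim and Sperner's lemma, some small simplex carries all $d+1$ marks. The images of its vertices meet at least $\sum_i(\nu_i+1)=n+1$ distinct hyperplanes. Two of these are parallel, which is impossible once the small simplices have images of diameter less than $1$.

It remains to count the $k$-element subsets of the sets $L(Q_\nu)$, since they give distinct $m$-planes used by $\sigma$. Number the hyperplanes of each color $1,2,\dots$, and shift within each color toward the smaller numbers. No shift is ever blocked, because different members of the family have different color counts. So we end with the family in which the member $\nu$ consists of the first $\nu_i$ hyperplanes of each color $i$. A $k$-element set lies in one of these members exactly when its largest numbers in the various colors add up to at most $n-d$, where an absent color contributes $0$.

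There are $\binom{k+d}d$ ways to choose how many elements of each color such a set has. Given this choice, the set is described by the successive gaps between its numbers in each color, starting from $0$. These are $k$ positive integers with sum at most $n-d$, and there are $\binom{n-d}k$ such sequences. Hence $\sigma$ uses at least $K$ $m$-planes.
\end{proof}

\end{document}
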